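# A short proof of the Azarin–Drasin–Poggi-Corradini theorem on homogeneous domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azarin, Drasin and Poggi-Corradini proved that a plane domain with nonpolar boundary, invariant under a dilation, carries exactly one positive harmonic function of finite order vanishing on the boundary, up to a constant factor. We deduce this from the sub-mean value inequality and the interior Harnack inequality. The proof uses no harmonic measure and works in every dimension. It also gives short proofs of their two theorems on the associated eigenvalue problem on a torus.

## 1. Introduction

Fix $d\ge2$ and $T>1$. An open set $G\subset\mathbb R^d$ is *$T$-homogeneous* if $TG=G$. A function on $G$ *vanishes q.e.* on $E\subset\partial G$ if it tends to $0$ at every point of $E$ outside a polar set, that is, a set of capacity zero.

For a domain $G$, let $\mathcal F$ be the class of positive harmonic functions $v$ on $G$ that vanish q.e. on $\partial G$ and satisfy
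$$v(z)\le C(1+|z|)^k\qquad(z\in G)$$
for some $C,k\ge0$ depending on $v$. This bound says exactly that $v$ is bounded on bounded sets and has finite order.

**Theorem 1.** *Let $G\subset\mathbb R^d$ be a $T$-homogeneous domain with nonpolar boundary, and let $z_0\in G$ with $|z_0|=1$.*

1. *There is exactly one $H\in\mathcal F$ with $H(z_0)=1$. Hence $\mathcal F=\{cH:c>0\}$.*
2. *There is a unique $\rho(G)>0$ such that $v(Tz)=T^{\rho(G)}v(z)$ for all $v\in\mathcal F$.*

For $d=2$ this is Theorem 0.5 of Azarin, Drasin and Poggi-Corradini [3], where nonpolarity of the boundary is a standing assumption. No regularity of $\partial G$ is required. The growth condition cannot be dropped [3, §3].

### Previous work

The only proof I know in this generality is the original one [3, §3]. It builds a substitute for the boundary Harnack principle. Each set $G\cap\{|z|=T^n\}$ is split into a part near $\partial G$ and a part away from it. Four lemmas (3.3, 3.14, 3.18 and 3.20) then compare the harmonic measures of these parts with the functions in $\mathcal F$ and with two families of auxiliary limit functions. This shows that any two members of $\mathcal F$ have bounded ratio, and an argument of Kjellberg [6] finishes the proof.

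Related results need more geometry. Landis and Nadirashvili [8] proved existence and uniqueness for elliptic equations in certain unbounded domains. For Lipschitz domains one can use the boundary Harnack principle, which has a short proof by De Silva and Savin [4], but that principle fails in general $T$-homogeneous domains. Ancona [1] treated arbitrary cones, where no growth condition is needed. His proof uses Martin's representation and the product structure of the cone.

### What is new

The main novelty is a direct proof of uniqueness (§3). Two nonproportional members of $\mathcal F$ give two nonzero subharmonic functions, and at every scale at least one of them grows by a large factor. The product of their suprema then grows too fast.

This removes the whole comparison machinery of [3]. Uniqueness needs no harmonic measure, no auxiliary limit functions, and no Carleson or boundary Harnack estimate. The single lemma it uses also gives existence and the positivity of $\rho(G)$ (§§4–5). The case $d\ge3$, which is not treated in [3], needs no extra work. Section 6, which is not needed for Theorem 1, recovers Theorems 0.16 and 0.17 of [3].

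Several ingredients are borrowed. Lemma 2 is an elementary growth lemma of the type due to Landis [7], and such lemmas are applied to differences of solutions in [4]. The subtraction that starts §3 is Kjellberg's. Playing disjointly supported subharmonic functions against each other is familiar from the Denjoy–Carleman–Ahlfors theorem; see [5]. The existence proof is Martin's construction [9], with a recursion like (3.16) of [3].

### Standard facts

Besides the maximum principle and Harnack's inequality and compactness theorem, the proof of Theorem 1 uses only the following textbook facts [2, 10].

- **Polar sets.** Every polar set lies in $\{p=-\infty\}$ for some subharmonic function $p$ on $\mathbb R^d$ that is finite almost everywhere. Countable unions of polar sets are polar.
- **Gluing.** Let $B$ be an open ball. If a nonnegative subharmonic function on $G\cap B$ tends to $0$ at every point of $B\cap\partial G$, then its extension by $0$ is subharmonic on $B$.
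- **Green's function.** A domain $G$ with nonpolar boundary has a Green function with pole $z_0$. It is positive and harmonic on $G\setminus\{z_0\}$, is bounded outside each neighbourhood of $z_0$, and vanishes q.e. on $\partial G$.

## 2. The lemma

For $n\ge0$ write
$$B_n=\{|z|<T^n\},\qquad \|f\|_n=\sup_{G\cap B_n}|f|.$$

**Lemma 2.** *Let $G$ be a nonempty $T$-homogeneous open set and let $0<\varepsilon<1$. There is a nonempty compact set $K\subset G\cap B_1$ such that, for every $n\ge0$,*
$$\|s\|_n\le(1-\varepsilon)\max_{T^nK}s+\varepsilon\|s\|_{n+1}\tag{1}$$
*whenever $s\ge0$ is bounded, continuous and subharmonic on $G\cap B_{n+1}$ and vanishes q.e. on $B_{n+1}\cap\partial G$.*

*Proof.* Choose $K$ so that the volume of $(G\cap B_1)\setminus K$ is at most $\varepsilon$ times the volume of a ball of radius $T-1$. By scaling we may assume $n=0$. Put $m=\max_Ks$ and $M=\|s\|_1\ge m$.

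Take a subharmonic function $p$, finite almost everywhere, that equals $-\infty$ on the exceptional boundary set of $s$. Subtracting a constant, assume $p\le0$ on $B_1$. For $\delta>0$, the function $(s+\delta p)^+$ tends to $0$ at every point of $B_1\cap\partial G$. Its extension by $0$ is therefore subharmonic on $B_1$. This extension is at most $M$ everywhere, and at most $m$ outside $(G\cap B_1)\setminus K$.

For $z\in G\cap B_0$, averaging over the ball with centre $z$ and radius $T-1$ gives
$$s(z)+\delta p(z)\le m+\varepsilon(M-m).$$
Let $\delta\to0$. Then $s\le(1-\varepsilon)m+\varepsilon M$ almost everywhere in $G\cap B_0$, and hence everywhere there by continuity. ∎

## 3. Uniqueness

Suppose that $u,v\in\mathcal F$ are not proportional. Replace $u$ by $u-(\inf_G u/v)\,v$, which is positive by the minimum principle and so still belongs to $\mathcal F$. Now $\inf_Gu/v=0$.

Choose $k\ge0$ such that $\|u\|_n\|v\|_n=O(T^{kn})$, and take $K$ from Lemma 2 for some $\varepsilon<T^{-k}$. The functions $u(T^nz)$ and $v(T^nz)$ are positive and harmonic on $G$. Harnack's inequality on $K$ therefore gives a constant $C$, independent of $n$, with
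$$\max_{T^nK}\frac uv\le C\min_{T^nK}\frac uv.\tag{2}$$
Choose $a>0$ with $Ca<u(z_0)/v(z_0)$, and put
$$s=(av-u)^+,\qquad t=(u-Cav)^+.$$
Both functions satisfy the hypotheses of Lemma 2. Neither is identically zero, since $\inf_G u/v=0$ and $t(z_0)>0$.

By (2), on each set $T^nK$ at least one of $s,t$ vanishes identically. Apply (1) to that function, and the trivial bound $\|\cdot\|_n\le\|\cdot\|_{n+1}$ to the other. This gives
$$\|s\|_n\|t\|_n\le\varepsilon\,\|s\|_{n+1}\|t\|_{n+1}\qquad(n\ge0).$$
The product is positive for large $n$, so it grows at least like $\varepsilon^{-n}$. But it is at most $a\|u\|_n\|v\|_n=O(T^{kn})$, a contradiction. Thus any two members of $\mathcal F$ are proportional.

## 4. Existence

Let $g$ be the Green function of $G$ with pole $z_0$, and put
$$v_j(z)=\frac{g(T^{-j}z)}{g(T^{-j}z_0)}\qquad(j\ge1).$$
The function $v_j$ is positive and harmonic on $G\setminus\{T^jz_0\}$, is bounded on $G\cap B_{j-1}$, and vanishes q.e. on $\partial G$. Also $v_j(z_0)=1$.

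The poles tend to infinity. So by Harnack's inequality, for each compact $L\subset G$ there is a constant $C_L$ with $\max_Lv_j\le C_L$ for all large $j$. Hence a subsequence converges locally uniformly to a positive harmonic function $H$ on $G$ with $H(z_0)=1$. We show that $H\in\mathcal F$.

*Growth.* Choose $\tau\ge1$ with $v_j(Tz_0)\le\tau$ for all $j\ge2$. The identity $v_j(Tz)=v_j(Tz_0)\,v_{j-1}(z)$ gives
$$\|v_j\|_{n}\le\tau\|v_{j-1}\|_{n-1}\qquad(j>n\ge1).\tag{3}$$
Lemma 2 with $\varepsilon=1/(2\tau)$ now yields, for all large $j$,
$$\|v_j\|_0\le C_K+\varepsilon\|v_j\|_1\le C_K+\tfrac12\|v_{j-1}\|_0 .$$
Therefore $A=\sup_j\|v_j\|_0$ is finite. By (3), $\|v_j\|_n\le A\tau^n$ for $j>n$. So $\|H\|_n\le A\tau^n$ for all $n\ge0$, which is the required polynomial bound.

*Boundary values.* Fix $n$, and take any $\varepsilon\in(0,1)$ with its set $K$. For $i,j>n+1$, Lemma 2 applied to $|v_i-v_j|$ gives
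$$\|v_i-v_j\|_n\le\max_{T^nK}|v_i-v_j|+\varepsilon A\tau^{n+1}.$$
The first term on the right tends to $0$ along our subsequence, and $\varepsilon$ is arbitrary. So the subsequence converges uniformly on each $G\cap B_n$. Thus $H$ tends to $0$ at every boundary point where all the $v_j$ do, which is quasi-everywhere.

Hence $H\in\mathcal F$. Together with §3, this proves part 1 of Theorem 1.

## 5. The functional equation

The function $H(Tz)$ belongs to $\mathcal F$, so $H(Tz)=\lambda H(z)$ for a unique $\lambda>0$.

Since $\partial G$ is nonpolar, $H$ tends to $0$ at some boundary point and so is not constant. Take $K$ from Lemma 2 with $\varepsilon=1/2$. The strong maximum principle gives $\max_KH<\|H\|_1$. Then (1) gives
$$\|H\|_0<\|H\|_1=\lambda\|H\|_0 .$$
So $\lambda>1$, and part 2 holds with $\rho(G)=\log\lambda/\log T$. This completes the proof of Theorem 1. ∎

## 6. The eigenvalue problem on the torus

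We first record another consequence of Lemma 2.

**Proposition 3.** *Let $G$ be a $T$-homogeneous domain. Let $u\not\equiv0$ be a real harmonic function on $G$ that is bounded on bounded sets and vanishes q.e. on $\partial G$. Let $v$ be any positive harmonic function on $G$. If*
$$u(Tz)=\alpha u(z),\qquad v(Tz)=\beta v(z),\qquad 0<\alpha\le\beta,$$
*then $u$ is a constant multiple of $v$. In particular $\alpha=\beta$.*

*Proof.* Changing the sign of $u$ if necessary, assume that $u>0$ at some point of $G\cap B_1$. Take $K$ from Lemma 2 with $\varepsilon\alpha<1$, and add this point to $K$, which preserves (1). Put $c=\max_Ku/v>0$ and $s=(u-cv)^+$.

Then $s\le|u|$, $s=0$ on $K$, and $s(Tz)\le\alpha s(z)$. By (1), $\|s\|_0\le\varepsilon\alpha\|s\|_0$. Hence $\|s\|_n\le\alpha^n\|s\|_0=0$ for all $n$. The harmonic function $cv-u$ is thus nonnegative and has a zero in $K$, so it vanishes identically. ∎

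Now let $d=2$. Consider the torus $\mathbb T=\mathbb C/(\mathbb Z\log T+2\pi i\mathbb Z)$, with coordinate $w=x+iy$, and the covering map $\phi=\log:\mathbb C\setminus\{0\}\to\mathbb T$.

Let $D\subset\mathbb T$ be a domain with nonpolar boundary. Call $\rho>0$ an *eigenvalue* of $D$ if
$$\Delta q+2\rho\,\partial_xq+\rho^2q=0$$
has a bounded solution $q\not\equiv0$ on $D$ that vanishes q.e. on $\partial D$. Let $\rho(D)$ be the infimum of the positive eigenvalues, with $\rho(D)=\infty$ if there are none.

Let $G$ be a component of $\Omega=\phi^{-1}(D)$. The components of $\Omega$ are then the sets $T^jG$, $j\in\mathbb Z$. Following [3], call $D$ *connected on spirals* if it contains a loop with nonzero winding in the $x$-direction. By path lifting, this means that $T^mG=G$ for some $m\ge1$.

In that case take the least such $m$. Then $\Omega$ is the disjoint union of $G,TG,\dots,T^{m-1}G$, so $\partial G$ is nonpolar. Theorem 1, with $T^m$ in place of $T$, provides $\rho(G)$ and a function $H$, unique up to a positive factor.

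**Corollary 4** ([3, Theorems 0.16 and 0.17]).

*(a) We have $\rho(D)<\infty$ if and only if $D$ is connected on spirals. In that case $\rho(D)=\rho(G)$ is an eigenvalue, and its eigenfunctions are the nonzero multiples of $H(e^w)e^{-\rho(G)x}$, where $e^w\in G$.*

*(b) If $D_1\subset D_2$ are two such domains, both connected on spirals, and $D_2\setminus D_1$ is nonpolar, then $\rho(D_1)>\rho(D_2)$.*

*Proof.* It suffices to consider real eigenfunctions. The formula $u(z)=|z|^\rho q(\phi(z))$ identifies them with the nonzero harmonic functions $u$ on $\Omega$ that are bounded on bounded sets, vanish q.e. on $\partial\Omega$, and satisfy $u(Tz)=T^\rho u(z)$. Such a $u$ does not vanish identically on any component of $\Omega$.

(a) Suppose that $D$ is not connected on spirals and that such a $u$ exists. Let $s=|u|$ on $G$ and $s=0$ on $\Omega\setminus G$. Apply Lemma 2 on $\Omega$ with $\varepsilon<T^{-\rho}$. The components $T^jG$ are distinct and $K$ meets only finitely many of them, so $s=0$ on $T^nK$ for large $n$. Thus $0<\|s\|_n\le\varepsilon\|s\|_{n+1}$ for large $n$. This contradicts $\|s\|_n=O(T^{\rho n})$.

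If $D$ is connected on spirals, extend $H$ to $\Omega$ by the rule $H(Tz)=T^{\rho(G)}H(z)$. This shows that $\rho(G)$ is an eigenvalue. If $u$ corresponds to a positive eigenvalue $\rho\le\rho(G)$, then Proposition 3, applied on $G$ with $T^m$ in place of $T$, gives $\rho=\rho(G)$ and $u=cH$.

(b) Let $q_1,q_2$ be the positive eigenfunctions from (a), and suppose that $\rho(D_1)\le\rho(D_2)$. Apply Proposition 3 to the corresponding harmonic functions on a component of $\phi^{-1}(D_1)$. It gives $\rho(D_1)=\rho(D_2)$ and $q_1=cq_2$ on $D_1$, with $c>0$.

So $q_1$ has a positive limit at every point of $E=D_2\cap\partial D_1$, and $E$ must be polar. A relatively closed polar set does not disconnect a domain [2, 10]. Since $D_1$ is open and closed in $D_2\setminus E$, it follows that $D_2\setminus D_1=E$. This contradicts the assumption that $D_2\setminus D_1$ is nonpolar. ∎

## References

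1. A. Ancona, *On positive harmonic functions in cones and cylinders*, Rev. Mat. Iberoam. 28 (2012); arXiv:1003.6006.
2. D. H. Armitage and S. J. Gardiner, *Classical Potential Theory*, Springer, 2001.
3. V. Azarin, D. Drasin and P. Poggi-Corradini, *A generalization of trigonometric convexity and its relation to positive harmonic functions in homogeneous domains*, J. Anal. Math. 95 (2005); arXiv:math/0407315.
4. D. De Silva and O. Savin, *A short proof of boundary Harnack inequality*, arXiv:1909.00062.
5. S. Friedland and W. K. Hayman, *Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions*, Comment. Math. Helv. 51 (1976), 133–161.
6. B. Kjellberg, *On certain integral and harmonic functions*, thesis, Uppsala, 1948.
7. E. M. Landis, *Some problems of the qualitative theory of second order elliptic equations (case of several independent variables)*, Russian Math. Surveys 18:1 (1963).
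8. E. M. Landis and N. S. Nadirashvili, *Positive solutions of second order elliptic equations in unbounded domains*, Math. USSR-Sb. 54 (1986), 129–134.
9. R. S. Martin, *Minimal positive harmonic functions*, Trans. Amer. Math. Soc. 49 (1941), 137–172.
10. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
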